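\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PT}{\mathcal{P}}
\newcommand{\DFT}{\textnormal{DFT}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mypar}[1]{\medskip\noindent{\bf #1.}}

\title{Cooley-Tukey Type Decomposition of Polynomial Transforms:\\
A Short Proof of the Induction Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{polynomial transform} takes the coordinates of a polynomial in a given
basis to its values at given sample points. Sandryhaila, Kova\v{c}evi\'{c}, and
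P\"{u}schel showed that such a transform splits into three factors whenever its
polynomial algebra is written as an induction from a subalgebra. Their proof
rests on five preliminary theorems about subalgebras, cosets, and transversals.
We give a proof of the full theorem that needs only polynomial interpolation.
We cut each element of the transversal into pieces along the level sets of the
generator of the subalgebra. The nonzero pieces form a basis of the algebra, and
the factorization is the passage through this basis. As an application, we
obtain a test for transversals that treats each level set separately, and we use
it on the transversals behind the general-radix Britanak-Rao and Wang algorithms.
\end{abstract}

\section{Introduction}

\subsection{Polynomial transforms}

Given polynomials $b=\{p_0,\dots,p_{n-1}\}$ and distinct complex numbers
$\alpha=\{\alpha_0,\dots,\alpha_{n-1}\}$, consider the matrix
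\begin{equation}\label{eq:PT}
\PT_{b,\alpha}=\big[\,p_\ell(\alpha_k)\,\big]_{0\le k,\ell<n}.
\end{equation}
It is called a \emph{polynomial transform} if $b$ is a basis of the polynomials
modulo $\prod_k(x-\alpha_k)$. Monomials sampled at the powers of
$\omega_n=e^{-2\pi i/n}$ give the discrete Fourier transform $\DFT_n$. Chebyshev
polynomials give the discrete cosine and sine transforms (DCTs and DSTs), up to
a scaling of the rows.

Fast algorithms for these transforms come from factoring \eqref{eq:PT} into
sparse matrices and smaller transforms. The main theorem of Sandryhaila,
Kova\v{c}evi\'{c}, and P\"{u}schel \cite[Theorem~5.1]{SKP} produces one such
factorization for every choice of a subalgebra and a transversal.

In this paper we give a short proof of that theorem, restated below as
Theorem~\ref{thm:main}. The proof consists of one identity, \eqref{eq:key}, which
shows that each of the three factors is a change of basis.
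Sections~\ref{sec:algebras} and~\ref{sec:induction} recall interpolation and the
definitions needed for the statement. The entire argument is in the two
paragraphs that follow the theorem.

\subsection{Related work}

The prototype of the factorization is the fast Fourier transform (FFT) of Cooley
and Tukey \cite{CT}. Its description by polynomial algebras goes back to work
including \cite{Nussbaumer,AFW}, and polynomial methods were applied to cosine
transforms in \cite{ST}. P\"{u}schel and Moura \cite{PM} treated every algebra
$\C[x]/p(x)$ with $p(x)=q(r(x))$ and distinct roots, and observed that their
theorem describes an induction.

The theorem of \cite{SKP} allows an arbitrary $r(x)$. The cosets of the
subalgebra may then have different dimensions, an effect called
\emph{annihilation}. The proof in \cite{SKP} first finds the dimension and the
structure of the subalgebra (Theorems~3.1 and~3.2), then those of each coset
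(Theorems~4.4 and~4.5), and then a criterion for transversals (Theorem~4.6).
Three of these five steps are rank computations. The factorization is then
checked by comparing matrix entries.

Seifert \cite[Theorem~1]{Seifert} extended the factorization to several
variables and wrote the last step as a four-line computation, the shortest
earlier argument that we know. There the structure of the cosets is a
hypothesis: each summand is given as a multiple of a polynomial quotient,
together with a map from the sample points onto the points of that quotient. To
deduce the theorem of \cite{SKP} for a given transversal, one must still
identify the cosets, and must adjust these maps when annihilation occurs.

Our proof has no separate step for the subalgebra or the cosets, computes no
ranks, and makes no case distinction for annihilation. Its ingredients are
familiar. The substitution of sample points into $t(x)f(r(x))$ occurs in the last
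step of both earlier proofs. Expanding $f(r)$ over the level sets of $r$ is the
classical Lagrange-Sylvester formula. Organizing an FFT by the level sets of a
map is also standard; see \cite{PM,Seifert,ECFFT}. What we add is the use of the
pieces of the transversal as a basis, which makes the preliminary theory
unnecessary.

\section{Polynomial algebras and transforms}\label{sec:algebras}

In this section we recall interpolation and fix our conventions. Braces denote
ordered lists, and $\bigcup$ denotes their concatenation. We use the notation
\eqref{eq:PT} for lists of any lengths.

Let $\gamma=\{\gamma_0,\dots,\gamma_{d-1}\}$ be distinct points and
$q(y)=\prod_j(y-\gamma_j)$. A polynomial vanishes on $\gamma$ exactly when $q$
divides it. Therefore the evaluation map
\begin{equation}\label{eq:interp}
\C[y]/q(y)\longrightarrow\C^d,\qquad
f\longmapsto\big(f(\gamma_0),\dots,f(\gamma_{d-1})\big)^T,
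\end{equation}
is well defined and injective. Both spaces have dimension $d$, so it is
bijective. In particular, $\PT_{c,\gamma}$ is invertible for every basis $c$ of
$\C[y]/q(y)$.

From now on $\A=\C[x]/p(x)$, where $p(x)=\prod_{k=0}^{n-1}(x-\alpha_k)$ has
distinct roots. By \eqref{eq:interp}, we may regard $\A$ as the algebra of all
functions on $\alpha$, with pointwise operations. We write a function as the
column of its values. If $b$ and $b'$ are bases of $\A$, the \emph{base change
matrix} $B$ from $b$ to $b'$ has as its columns the coordinates of the elements
of $b$ with respect to $b'$. This means that
\begin{equation}\label{eq:change}
\PT_{b,\alpha}=\PT_{b',\alpha}\,B.
\end{equation}

\section{Module induction}\label{sec:induction}

This section contains only definitions, taken from \cite{SKP}.

\subsection{Subalgebra and transversal}

Fix $r\in\A$. It generates the subalgebra
$\B=\langle r\rangle=\{f(r)\mid f\in\C[y]\}$. Let $\beta$ be the list of
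distinct values of $r$ on $\alpha$. For $\lambda\in\beta$, we call the level set
$\gamma^{(\lambda)}=\{\alpha_k\mid r(\alpha_k)=\lambda\}$ the \emph{fiber} over
$\lambda$. The fibers partition $\alpha$.

\begin{definition}[Transversal, induction]
A list $T=\{t_0,\dots,t_{L-1}\}$ in $\A$ is a \emph{transversal} of $\B$ if there
is a direct sum decomposition of vector spaces
\begin{equation}\label{eq:transversal}
\A=t_0\B\oplus\dots\oplus t_{L-1}\B.
\end{equation}
The regular module $\A$ is then called the \emph{induction} of $\B$ with $T$,
and the summands are called \emph{cosets}.
\end{definition}

\subsection{Data attached to the cosets}\label{sec:data}

Let $T=\{t_0,\dots,t_{L-1}\}$ be any list in $\A$. For $0\le\ell<L$, let
$\beta^{(\ell)}$ be the sublist of $\beta$ formed by the values $r(\alpha_k)$
with $t_\ell(\alpha_k)\ne0$. Put
\[
m_\ell=|\beta^{(\ell)}|,\qquad
q^{(\ell)}(y)=\prod_{\lambda\in\beta^{(\ell)}}(y-\lambda),\qquad
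D_\ell=\diag\big(t_\ell(\alpha_k)\big)_{0\le k<n}.
\]
Let $M_\ell$ be the $n\times m_\ell$ matrix with columns indexed by
$\lambda\in\beta^{(\ell)}$, where column $\lambda$ is $1$ on the fiber over
$\lambda$ and $0$ elsewhere. Finally, choose any polynomials
$b^{(\ell)}=\{b^{(\ell)}_0,\dots,b^{(\ell)}_{m_\ell-1}\}$ that form a basis of
$\C[y]/q^{(\ell)}(y)$.

\section{Decomposition of polynomial transforms using induction}\label{sec:main}

We now state and prove the theorem. The statement includes the fact that $b'$ is
a basis, which is needed to define $B$ and which \cite{SKP} obtains from the
preliminary theorems.

\begin{theorem}[{\cite[Theorem~5.1]{SKP}}]\label{thm:main}
Let $b$ be a basis of $\A$, and let $T$ be a transversal of
$\B=\langle r\rangle$. Then
\[
b'=\bigcup_{\ell=0}^{L-1}
\big\{t_\ell\,b^{(\ell)}_0(r),\dots,t_\ell\,b^{(\ell)}_{m_\ell-1}(r)\big\}
\]
is a basis of $\A$. If $B$ is the base change matrix from $b$ to $b'$, then
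\begin{equation}\label{eq:main}
\PT_{b,\alpha}=\big(D_0M_0\mid\dots\mid D_{L-1}M_{L-1}\big)
\Big(\bigoplus_{\ell=0}^{L-1}\PT_{b^{(\ell)},\beta^{(\ell)}}\Big)B,
\end{equation}
where $\bigoplus$ forms a block diagonal matrix.
\end{theorem}

\begin{proof}
Cut $t_\ell$ into \emph{pieces}: let $t_{\ell,\lambda}$ equal $t_\ell$ on the
fiber over $\lambda$ and $0$ elsewhere. By definition, the nonzero pieces are
those with $\lambda\in\beta^{(\ell)}$, and they are the columns of
$D_\ell M_\ell$. For every polynomial $f$, the function $f(r)$ is the constant
$f(\lambda)$ on the fiber over $\lambda$, so
\begin{equation}\label{eq:key}
t_\ell\,f(r)=\sum_{\lambda\in\beta^{(\ell)}}f(\lambda)\,t_{\ell,\lambda}.
\end{equation}
The coefficients $f(\lambda)$ can be prescribed freely, so the nonzero pieces of
$t_\ell$ span $t_\ell\B$. Having disjoint supports, they are a basis of it. By
\eqref{eq:key}, the coordinates of the elements $t_\ell\,b^{(\ell)}_j(r)$ in this
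basis are the columns of the invertible matrix $\PT_{b^{(\ell)},\beta^{(\ell)}}$.
These elements are therefore a second basis of $t_\ell\B$.

By \eqref{eq:transversal}, concatenation over $\ell$ gives two bases of $\A$: the
list $u$ of all nonzero pieces, and $b'$. Applying \eqref{eq:change} twice, we get
\[
\PT_{b,\alpha}=\PT_{b',\alpha}\,B
=\PT_{u,\alpha}\Big(\bigoplus_{\ell}\PT_{b^{(\ell)},\beta^{(\ell)}}\Big)B,
\]
and $\PT_{u,\alpha}=(D_0M_0\mid\dots\mid D_{L-1}M_{L-1})$.
\end{proof}

The rest of the paper records consequences. For $\lambda\in\beta$, let
$T^{(\lambda)}$ be the list of those $t_\ell$ that are not identically zero on
the fiber over $\lambda$.

\begin{corollary}\label{cor:fibers}
A list $T$ in $\A$ is a transversal of $\B$ if and only if, for every
$\lambda\in\beta$, the list $T^{(\lambda)}$ restricts to a basis of the functions
on $\gamma^{(\lambda)}$. In that case
\begin{equation}\label{eq:blocks}
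\big(D_0M_0\mid\dots\mid D_{L-1}M_{L-1}\big)
=P^{-1}\Big(\bigoplus_{\lambda\in\beta}
\PT_{T^{(\lambda)},\gamma^{(\lambda)}}\Big)Q,
\end{equation}
where the permutation matrices $P$ and $Q$ group the sample points and the
nonzero pieces, respectively, by fiber.
\end{corollary}

\begin{proof}
The first paragraph of the previous proof does not use \eqref{eq:transversal}.
Hence $T$ is a transversal exactly when $u$ is a basis of $\A$. Each piece is
supported on one fiber, so this can be tested on each fiber separately. For the
same reason, grouping the rows and columns of $\PT_{u,\alpha}$ by fiber makes it
block diagonal, with the stated blocks.
\end{proof}

In particular, exactly $|\gamma^{(\lambda)}|$ of the matrices $M_\ell$ have a
column indexed by $\lambda$, as stated in \cite[Corollary~5.2]{SKP}. It also
follows that a transversal has at least $\max_\lambda|\gamma^{(\lambda)}|$
elements. This length is attained: number the points of each fiber from $0$, and
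let $t_\ell$ be the indicator function of the points numbered $\ell$.

\mypar{Discussion}
Read from right to left, the factors of \eqref{eq:main} are three changes of
basis.

\textit{Step 1.} The matrix $B$ passes from $b$ to $b'$, and so separates the
cosets.

\textit{Step 2.} The smaller transforms pass from $b'$ to $u$, one coset at a
time.

\textit{Step 3.} The left factor passes from $u$ to the indicator functions of
the sample points, one fiber at a time.

The structure theorems of \cite{SKP} were not used, but they can be read off
afterwards. By \eqref{eq:key} and \eqref{eq:interp}, the map
$f\mapsto t_\ell f(r)$ is a bijection from $\C[y]/q^{(\ell)}(y)$ onto $t_\ell\B$.
It turns multiplication by $y$ into multiplication by $r$. This gives their
Theorems~4.4 and~4.5, and the case $t_\ell=1$ gives their Theorems~3.1 and~3.2.
Corollary~\ref{cor:fibers} takes the place of their Theorem~4.6.

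The proof of Theorem~\ref{thm:main} works unchanged over any field that contains
the sample points. It also allows a different generator $r_\ell$ for each coset,
as in \cite{Seifert}, because the cosets interact only through
\eqref{eq:transversal}.

\mypar{Special case: $p(x)=q(r(x))$}
Let $\deg r=k$ and $\deg q=m$, so that $n=km$. Since $p$ has distinct roots,
$\beta$ consists of the $m$ roots of $q$, and every fiber has $k$ points. By
\eqref{eq:interp}, any basis $T$ of the polynomials of degree less than $k$
restricts to a basis on every fiber. Thus $T$ is a transversal, and
$\beta^{(\ell)}=\beta$ for all $\ell$. Use one basis $c$ of $\C[y]/q(y)$ for all
cosets. Then \eqref{eq:main} and \eqref{eq:blocks} give the theorem of
P\"{u}schel and Moura \cite{PM} (see also \cite[Corollary~5.3]{SKP}):
\begin{equation}\label{eq:special}
\PT_{b,\alpha}=P^{-1}\Big(\bigoplus_{\lambda\in\beta}
\PT_{T,\gamma^{(\lambda)}}\Big)L^n_m\,\big(I_k\otimes\PT_{c,\beta}\big)B.
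\end{equation}
Here $Q=L^n_m$ is the stride permutation that moves entry $\ell m+j$ to position
$jk+\ell$, for $0\le\ell<k$ and $0\le j<m$.

\begin{example}
We illustrate annihilation with an example from \cite{SKP}. Let $p=x^4-1$,
$\alpha=\{1,-i,-1,i\}$, and $b=\{1,x,x^2,x^3\}$. The generator
$r=(x+x^{-1})/2$ has the fibers $\{1\}$, $\{-i,i\}$, $\{-1\}$ over
$\beta=\{1,0,-1\}$. The element $t_0=1$ has three nonzero pieces. The element
$t_1=(x-x^{-1})/2$ has only one, namely $(0,-i,0,i)^T$. The choice
$b^{(0)}=\{1,y,2y^2-1\}$, $b^{(1)}=\{1\}$ gives $b'=\{1,r,x^2,t_1\}$. Since
$x=r+t_1$ and $x^3=r-t_1$, formula \eqref{eq:main} reads
\[
\DFT_4=
\left(\begin{array}{rrr|r}1&0&0&0\\0&1&0&-i\\0&0&1&0\\0&1&0&i\end{array}\right)
\left(\begin{array}{rrr|r}1&1&1&0\\1&0&-1&0\\1&-1&1&0\\\hline0&0&0&1\end{array}\right)
\left(\begin{array}{rrrr}1&0&0&0\\0&1&0&1\\0&0&1&0\\0&1&0&-1\end{array}\right).
\]
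The columns of the first factor are the four pieces.
\end{example}

\section{Fast signal transforms}

In this section we apply Corollary~\ref{cor:fibers} to the three algorithms
derived in \cite{SKP}. The last two generalize algorithms of Britanak and Rao
\cite{BR} and of Wang \cite{Wang}. For these, \cite{SKP} leaves the transversal
property to be checked by an $n\times n$ rank test. We supply the verification
and refer to \cite{SKP} for the explicit sparse factors.

\subsection{Cooley-Tukey FFT}

Take $p=x^n-1$ with $n=km$, $r=x^k$, $T=\{1,x,\dots,x^{k-1}\}$, and monomial
bases. The fiber over $\omega_m^j$ consists of the points
$\omega_n^j\omega_k^a$ with $0\le a<k$. Its block in \eqref{eq:special} is
$\DFT_k\,\diag(\omega_n^{j\ell})_{0\le\ell<k}$. Moreover $\PT_{c,\beta}=\DFT_m$,
and $B$ is a permutation. This is the FFT of \cite{CT}.

\subsection{General-radix Britanak-Rao FFT}

Take $p=x^{2km}-1$, $r=(x^k+x^{-k})/2$, and
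\[
t_0=1,\quad t_1=\frac{x^k-x^{-k}}2,\quad
t_{2j}=\frac{x^j(x^k+1)}2,\quad t_{2j+1}=\frac{x^j(x^k-1)}2
\qquad(1\le j<k).
\]
The fiber over $\lambda=\pm1$ consists of the $k$ solutions of $x^k=\lambda$.
There $t_1$ vanishes, as does one element of each pair $t_{2j},t_{2j+1}$. The
remaining elements restrict to $1,\lambda x,\dots,\lambda x^{k-1}$, which is a
basis by \eqref{eq:interp}.

Every other fiber consists of the $2k$ solutions of $x^k\in\{z,z^{-1}\}$, for
some $z\ne\pm1$ with $z^{2m}=1$. On it,
\[
t_0=1,\qquad \lambda t_0+t_1=x^k,\qquad
t_{2j}-t_{2j+1}=x^j,\qquad t_{2j}+t_{2j+1}=x^{k+j}.
\]
The $2k$ elements of $T$ thus span all polynomials of degree less than $2k$ on
these $2k$ points, and so restrict to a basis. Hence $T$ is a transversal.

\subsection{General-radix Wang algorithm for the DCT of type 4}

With $x=\cos\theta$, the Chebyshev polynomials of the first, third, and fourth
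kind are
\[
T_j=\cos j\theta,\qquad
V_j=\frac{\cos(j+\frac12)\theta}{\cos\frac\theta2},\qquad
W_j=\frac{\sin(j+\frac12)\theta}{\sin\frac\theta2}.
\]
Each has degree $j$ in $x$. Take $p=T_{2km}$, $r=T_{2k}$, and, for $0\le j<k$,
\[
t_{2j}=V_j,\qquad
t_{2j+1}=\frac{W_j(V_{2k-1}-V_{2k})}2
=\frac{\sin(j+\frac12)\theta\,\sin2k\theta}{\cos\frac\theta2}.
\]
Since $p=T_m(r)$ has distinct roots, every fiber has $2k$ points. The addition
formula for the cosine gives $r\,t_{2j}+t_{2j+1}=V_{2k-1-j}$. As $r$ is constant
on a fiber, the $2k$ elements of $T$ span $V_0,\dots,V_{2k-1}$ there, and so
restrict to a basis. Hence $T$ is a transversal.

\section{Conclusion}

We have proved the induction theorem of \cite{SKP} for every generator,
transversal, and choice of bases, using the identity \eqref{eq:key} and
interpolation. The pieces of the transversal form the basis that lies between the
last two stages of the algorithm. Grouped by coset, they give the smaller
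transforms. Grouped by fiber, they give the blocks of the left factor.

\mypar{Future work}
By \eqref{eq:blocks}, the left factor has at most
$n\max_\lambda|\gamma^{(\lambda)}|$ nonzero entries, whatever the transversal.
The cost of $B$, in contrast, depends on the chosen bases. Since
Corollary~\ref{cor:fibers} describes all transversals, it may help in searching
for those that make $B$ sparse.

\begin{thebibliography}{99}

\bibitem{AFW}
{\sc L.~Auslander, E.~Feig, and S.~Winograd}, {\em Abelian semi-simple algebras
and algorithms for the discrete Fourier transform}, Adv. Appl. Math., 5 (1984),
pp.~31--55.

\bibitem{ECFFT}
{\sc E.~Ben-Sasson, D.~Carmon, S.~Kopparty, and D.~Levit}, {\em Elliptic curve
fast Fourier transform (ECFFT) Part I: Fast polynomial algorithms over all finite
fields}, arXiv:2107.08473, 2021.

\bibitem{BR}
{\sc V.~Britanak and K.~R. Rao}, {\em The fast generalized discrete Fourier
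transforms: A unified approach to the discrete sinusoidal transforms
computation}, Signal Process., 79 (1999), pp.~135--150.

\bibitem{CT}
{\sc J.~W. Cooley and J.~W. Tukey}, {\em An algorithm for the machine calculation
of complex Fourier series}, Math. Comp., 19 (1965), pp.~297--301.

\bibitem{Nussbaumer}
{\sc H.~J. Nussbaumer}, {\em Fast Fourier Transform and Convolution Algorithms},
2nd ed., Springer, 1982.

\bibitem{PM}
{\sc M.~P\"{u}schel and J.~M.~F. Moura}, {\em Algebraic signal processing theory:
Cooley-Tukey type algorithms for DCTs and DSTs}, IEEE Trans. Signal Process., 56
(2008), pp.~1502--1521; arXiv:cs/0702025.

\bibitem{SKP}
{\sc A.~Sandryhaila, J.~Kova\v{c}evi\'{c}, and M.~P\"{u}schel}, {\em Algebraic
signal processing theory: Cooley-Tukey type algorithms for polynomial transforms
based on induction}, arXiv:1008.2972, 2010. Theorem numbers refer to this version.

\bibitem{Seifert}
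{\sc B.~Seifert}, {\em FFT and orthogonal discrete transform on weight lattices
of semi-simple Lie groups}, arXiv:1901.06254, 2019.

\bibitem{ST}
{\sc G.~Steidl and M.~Tasche}, {\em A polynomial approach to fast algorithms for
discrete Fourier-cosine and Fourier-sine transforms}, Math. Comp., 56 (1991),
pp.~281--296.

\bibitem{Wang}
{\sc Z.~Wang}, {\em Fast algorithms for the discrete W transform and for the
discrete Fourier transform}, IEEE Trans. Acoust. Speech Signal Process., 32
(1984), pp.~803--816.

\end{thebibliography}
\end{document}
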